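\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \underline{\bf Step #1:}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Threshold scattering outside a convex obstacle]{A direct proof of threshold
scattering for the focusing 3D cubic NLS equation outside a strictly convex obstacle}
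\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing $3d$ cubic nonlinear Schr\"odinger equation outside a strictly
convex obstacle. Duyckaerts, Landoulsi and Roudenko showed that solutions at the
mass-energy threshold, with mass-gradient product below that of the ground state, are
global and scatter. We give a short proof of this theorem. It rests on one differential
inequality for the square root of a truncated variance, which we derive from the sharp
Gagliardo--Nirenberg inequality. The proof uses no profile decomposition, no modulation,
no spectral property of the linearized operator and no earlier large data scattering
theorem. It covers the solutions below the threshold at the same time.
\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

Let $\Theta\subset\R^3$ be a smooth, compact, strictly convex obstacle, let
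$\Omega=\R^3\setminus\Theta$, and let $\Delta_\Omega$ be the Dirichlet Laplacian. This
paper concerns the Cauchy problem
\begin{equation}
\tag{NLS$_\Omega$}\label{NLS}
\begin{cases}
i\partial_tu+\Delta_\Omega u=-|u|^2u, & (t,x)\in\R\times\Omega,\\
u(0)=u_0\in H^1_0(\Omega).
\end{cases}
\end{equation}
It is locally well-posed, and its flow preserves the mass and the energy
\[
M[u]=\int|u|^2\,dx,\qquad E[u]=\frac12\int|\nabla u|^2\,dx-\frac14\int|u|^4\,dx .
\]
A global solution \emph{scatters} in both time directions if there exist
$u_\pm\in H^1_0(\Omega)$ with
\[
\lim_{t\to\pm\infty}\big\|u(t)-e^{it\Delta_\Omega}u_\pm\big\|_{H^1_0(\Omega)}=0 .
\]
Let $Q$ be the ground state, that is, the positive radial $H^1(\R^3)$ solution of
$-Q+\Delta Q+Q^3=0$. The mass and the energy of $Q$ are always computed on $\R^3$.

We first recall what is known about data such that
\begin{equation}\label{grad}
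\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}.
\end{equation}
On $\R^3$, they scatter if $M[u_0]E[u_0]<M[Q]E[Q]$. This is due to Holmer and Roudenko
\cite{HR} for radial data and to Duyckaerts, Holmer and Roudenko \cite{DHR} in general.
Killip, Visan and Zhang \cite{KVZ} obtained the same result for \eqref{NLS}. These works
follow the concentration-compactness method of Kenig and Merle \cite{KM}. Proofs by
interaction Morawetz estimates were later given by Dodson and Murphy \cite{DM} on $\R^3$
and by Xu, Zhao and Zheng \cite{XZZ} outside the obstacle.

At the threshold $M[u_0]E[u_0]=M[Q]E[Q]$ the two settings differ. On $\R^3$, Duyckaerts
and Roudenko \cite{DR10} classified the solutions, building on \cite{DuMe}, and found one
that satisfies \eqref{grad} and converges to $e^{it}Q$. Duyckaerts, Landoulsi and Roudenko
\cite{DLR} proved that the obstacle rules out this behavior. Their theorem is the case of
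equality in the statement below, of which we give a new proof.

\begin{main}\label{main}
Let $u_0\in H^1_0(\Omega)$ satisfy \eqref{grad} and
\[
M[u_0]E[u_0]\le M[Q]E[Q].
\]
Then the solution $u$ of \eqref{NLS} is global, belongs to $L^5(\R\times\Omega)$, and
scatters in $H^1_0(\Omega)$ in both time directions.
\end{main}

The proof in \cite{DLR} obtains compactness up to translations from a profile
decomposition and the theorem of \cite{KVZ}. It then controls the translation parameter by
modulation near $Q$, the coercivity of the linearized energy, and the classification of
\cite{DR10}. Miao, Murphy and Zheng \cite{MMZ} adapted this scheme to repulsive potentials.
None of these tools is needed here. Apart from textbook material, we use only the
Strichartz estimates and the local theory on $\Omega$, and the sharp Gagliardo--Nirenberg
inequality with its cases of equality.

The idea is easiest to see when $u_0$ has finite variance. Normalize $M[u]=M[Q]$, and set
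\[
\delta(t)=1-\big(\|u(t)\|_{L^4}/\|Q\|_{L^4}\big)^{4/3}\in(0,1),\qquad
z(t)=\|xu(t)\|_{L^2}.
\]
If $u$ does not scatter for positive times, its $L^4$ norm is bounded from below. The
virial identity and the Gagliardo--Nirenberg inequality then give
\begin{equation}\label{model}
|z'|\le C\delta,\qquad z''\ge c\,\frac{\delta}{z}.
\end{equation}
So $z''$ dominates a multiple of the derivative of $\log\big(z(0)+C\int_0^t\delta\big)$.
Since $z'$ is bounded, $\int_0^\infty\delta$ is finite. The mass then cannot escape to
infinity, and $u(t_n)$ converges, for some times $t_n$, to an optimizer of the
Gagliardo--Nirenberg inequality that vanishes on $\Theta$. There is no such function.

For general data we truncate the variance. The main point is to keep \eqref{model}, with a
truncation error that is small compared to $\delta$ even when $\delta$ is close to $0$. In
\cite{DLR}, a bound of this kind comes from modulation. We observe instead that the error
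is essentially the first derivative of the Gagliardo--Nirenberg deficit along a deformation
of space. The deficit is nonnegative and of size $O(\delta^2)$, so Taylor's formula bounds
this derivative.

Several ingredients come from earlier work. Lemma \ref{banica} is Banica's argument
\cite{Ba}. Duyckaerts and Roudenko \cite{DR15} combined it with the second derivative of
the square root of the variance, for finite variance solutions on $\R^3$ above the
threshold; their computation is the closest antecedent of \eqref{model} that we know.
Treating small and large $\delta$ separately, and controlling the position of the solution
by $\int\delta$, are ideas of \cite{DuMe,DR10,DLR}. Our slowly varying cutoff plays the
role of the logarithmic averaging in \cite{DM}. Bootstrapping the exterior mass goes back
to the blow-up proof of Ogawa and Tsutsumi \cite{OT}; see \cite{Liu} for a recent nonradial
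version. Proposition \ref{criterion} is a scattering criterion in the spirit of
\cite{Tao,DM,XZZ}. The one in \cite{XZZ} relies on the dispersive estimate on $\Omega$ of
\cite{IL}. We replace that estimate by the classical pseudoconformal inequality outside a
star-shaped obstacle (see \cite{Ha}).

Section \ref{S:prelim} collects the facts we need on the ground state, the Cauchy problem
and the virial identity. Section \ref{S:coer} contains the lower bound for the truncated
virial. In Section \ref{S:scat} we prove the scattering criterion (\S\ref{SS:crit}), show
that $\delta$ is integrable for a non-scattering solution (\S\ref{SS:var}), and conclude
(\S\ref{SS:end}).

\medskip
\noindent\textbf{Notation.}
Functions on $\Omega$ are extended by $0$, so that $H^1_0(\Omega)\subset H^1(\R^3)$. We
write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
The groups $e^{it\Delta}$ and $e^{it\Delta_\Omega}$ act on $\R^3$ and on $\Omega$,
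respectively. We place the origin in $\Theta$ and fix $R_0\ge1$ with
$\Theta\subset\{|x|<R_0/2\}$. We fix a smooth $\Psi:\R^3\to[0,1]$ equal to $0$ for
$|x|\le\frac12$ and to $1$ for $|x|\ge1$, and put $\Psi_R=\Psi(\cdot/R)$. Matrices are
measured in operator norm, and repeated indices are summed.

\section{Preliminaries}\label{S:prelim}

\subsection{Properties of the ground state}
Let $m=M[Q]$. The Pohozhaev identities give
\[
\|\nabla Q\|_2^2=3m,\qquad \|Q\|_4^4=4m,\qquad E[Q]=m/2 .
\]
By \cite{We,Kw}, every $f\in H^1(\R^3)$ satisfies
\begin{equation}\label{GN}
\frac{\|f\|_4^4}{\|Q\|_4^4}\le
\frac{\|f\|_2}{\|Q\|_2}\,\frac{\|\nabla f\|_2^3}{\|\nabla Q\|_2^3},
\end{equation}
and equality holds only for $f=\lambda Q(\mu(\cdot-x_0))$ with $\lambda\in\C$, $\mu>0$,
$x_0\in\R^3$. Define
\[
\sigma(f)=\bigg(\frac{\|f\|_4^4}{4m}\bigg)^{1/3},\qquad \delta(f)=1-\sigma(f),\qquad
\cD(f)=\|\nabla f\|_2^2-3m\,\sigma(f)^2 .
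\]
We call $\cD$ the deficit. From \eqref{GN}, and because $Q$ vanishes nowhere,
\begin{align}
\label{D>=0} f\in H^1(\R^3),\ M[f]\le m\ &\Longrightarrow\ \cD(f)\ge0,\\
\label{D>0} f\in H^1_0(\Omega),\ M[f]=m\ &\Longrightarrow\ \cD(f)>0.
\end{align}
If $E[f]\le m/2$, then $\|\nabla f\|_2^2\le m+2m\sigma^3$, where $\sigma=\sigma(f)$, and so
\begin{equation}\label{cubic}
\cD(f)\le m(1+2\sigma^3-3\sigma^2)=m(1-\sigma)^2(1+2\sigma).
\end{equation}
Our solutions will take their values in the set
\[
\cA=\big\{f\in H^1(\R^3):\ M[f]=m,\ E[f]\le m/2,\ \sigma(f)<1\big\},
\]
on which
\begin{equation}\label{onA}
\|\nabla f\|_2^2\le3m,\qquad 0\le\cD(f)\le3m\,\delta(f)^2 .
\end{equation}

\begin{lem}[cf.\ \cite{Ba}]\label{banica}
Let $f\in H^1(\R^3)$ with $M[f]\le m$, and let $\phi$ be smooth and real-valued with
$f\nabla\phi\in L^2$. Then
\[
\Big|\im\int\bar f\,\nabla\phi\cdot\nabla f\Big|\le\cD(f)^{1/2}\,\|f\nabla\phi\|_2 .
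\]
\end{lem}

\begin{proof}
By \eqref{D>=0}, the polynomial
$\cD(e^{i\lambda\phi}f)=\cD(f)+2\lambda\im\int\bar f\,\nabla\phi\cdot\nabla f
+\lambda^2\|f\nabla\phi\|_2^2$ is nonnegative for all $\lambda\in\R$.
\end{proof}

\subsection{Cauchy theory}
The next statement combines the Strichartz estimates of Ivanovici \cite{Iv} with the
equivalence of Sobolev norms of \cite{KVZ2}; see \cite[\S1 and \S2]{KVZ}.

\begin{theo}[Strichartz estimates and local theory]\label{cauchy}
Let $\frac2q+\frac3r=\frac32$ and $2\le r<3$. If $i\partial_tw+\Delta_\Omega w=F$ on an
interval $I\ni t_0$, then, with $C$ independent of $I$,
\begin{equation}\label{strichartz}
\|w\|_{L^q(I;W^{1,r}_0(\Omega))}\le
C\Big(\|w(t_0)\|_{H^1_0(\Omega)}+\|F\|_{L^{5/3}(I;W^{1,30/23}_0(\Omega))}\Big).
\end{equation}
For $u_0\in H^1_0(\Omega)$, \eqref{NLS} has a unique maximal solution in
$C_tH^1_0\cap L^5_{t,\mathrm{loc}}W^{1,30/11}_0$, and it conserves $M$ and $E$. If this
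solution is bounded in $H^1_0$, it is global. If moreover
$u\in L^5([0,\infty)\times\Omega)$, it scatters for positive times.
\end{theo}

We record the usual small data consequence.

\begin{lem}\label{small}
For every $A>0$ there is $\eta>0$ with the following property. If $u$ solves \eqref{NLS}
on $[t_0,\infty)$, $\|u(t_0)\|_{H^1}\le A$ and
$\|e^{it\Delta_\Omega}u(t_0)\|_{L^5([0,\infty)\times\Omega)}\le\eta$, then
$u\in L^5([t_0,\infty)\times\Omega)$.
\end{lem}

\begin{proof}
Let $S$ and $Z$ be the norms of $u$ in $L^5_{t,x}$ and in $L^5_tW^{1,30/11}_0$ on
$[t_0,T]$. By \eqref{strichartz}, H\"older's inequality and the embedding
$W^{1,30/11}_0\subset L^5$,
\[
Z\le CA+CS^2Z,\qquad S\le\eta+CS^2Z .
\]
As long as $CS^2\le\frac12$, this gives $S\le\eta+2C^2AS^2$. If $\eta$ is small, continuity
in $T$ yields $S\le2\eta$ for all $T$.
\end{proof}

\subsection{Virial identities}\label{SS:virial}
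For a smooth real vector field $X$ with $\nabla X$ and $\nabla^2X$ bounded, set
\begin{gather*}
K_X(f)=\re\int\Big(\partial_jX_k\,\partial_j\bar f\,\partial_kf
+\frac12\bar f\,\nabla f\cdot\nabla\dv X\Big),\qquad
N_X(f)=\frac14\int|f|^4\dv X,\\
W_X(f)=K_X(f)-N_X(f).
\end{gather*}
These quantities are linear in $X$. If $fX\in L^2$, we also set
$P_X(f)=\im\int\bar f\,X\cdot\nabla f$.

\begin{lem}\label{virial}
Let $u$ solve \eqref{NLS}. If $a$ is smooth and real-valued, with $a$ and $\nabla a$
bounded, then
\begin{equation}\label{flux}
\frac d{dt}\int a|u|^2=2\im\int\bar u\,\nabla a\cdot\nabla u .
\end{equation}
If $X$ has compact support and $X(x)=x$ near $\Theta$, then
\begin{equation}\label{mono}
t\longmapsto P_X(u(t))-2\int_0^tW_X(u(s))\,ds\quad\text{is nondecreasing.}
\end{equation}
Both statements hold for $u=e^{it\Delta_\Omega}u_0$, $u_0\in H^1_0(\Omega)$, with $K_X$ in
place of $W_X$.
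\end{lem}

\begin{proof}
Let $F=-|u|^2u$, or $F=0$ in the linear case; then $F\in C_tL^2$. For $\eta>0$ put
$w=e^{\eta\Delta_\Omega}u$ and $F_\eta=e^{\eta\Delta_\Omega}F$. The function $w$ is smooth
in $x$ up to the boundary, and $i\partial_tw+\Delta_\Omega w=F_\eta$. Let $\vec n$ be the
unit normal pointing out of $\Omega$. On $\partial\Omega$ we have $w=0$ and
$\nabla w=(\partial_nw)\vec n$, so integration by parts gives
\begin{align*}
\frac d{dt}\int a|w|^2&=2\im\int\bar w\,\nabla a\cdot\nabla w+2\im\int a\bar wF_\eta,\\
\frac d{dt}P_X(w)&=\re\int_\Omega\overline{(F_\eta-\Delta w)}\,(2X\cdot\nabla w+w\dv X)\\
&=2K_X(w)-\int_{\partial\Omega}|\partial_nw|^2\,x\cdot\vec n
+\re\int\overline{F_\eta}\,(2X\cdot\nabla w+w\dv X).
\end{align*}
Since $\Theta$ is convex and contains $0$, we have $x\cdot\vec n\le0$. Drop the boundary
term, integrate in time and let $\eta\to0$. Locally uniformly in time, $w\to u$ in $H^1_0$
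and $F_\eta\to F$ in $L^2$. For $F=-|u|^2u$ we have $\im(\bar uF)=0$ and
$\re\int\bar F(2X\cdot\nabla u+u\dv X)=-2N_X(u)$, and the lemma follows.
\end{proof}

We now choose the weight. Fix a smooth $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. For $0<\eps\le1$ and $R\ge R_0$, let
\begin{equation}\label{weight}
\chi(x)=\theta\Big(\eps\log\frac{|x|}R\Big),\qquad \omega=|x|\chi,\qquad
X=\frac12\nabla(\omega^2)=\chi^2x+|x|^2\chi\nabla\chi .
\end{equation}
Then $\chi=1$ and $X=x$ for $|x|\le R$, and $\chi=0$ for $|x|\ge Re^{1/\eps}$. Since
$|\partial^\alpha\chi|\le C\eps|x|^{-|\alpha|}$ for $1\le|\alpha|\le3$ and $R\ge1$,
\begin{equation}\label{wbounds}
|\nabla\omega|\le C,\qquad |X-\chi^2x|\le C\eps\,\omega,\qquad
|\nabla\chi|+|\nabla X-\chi^2\,\Id|+|\nabla^2X|\le C\eps ,
\end{equation}
with $C$ independent of $\eps$ and $R$. From now on $X$ denotes this vector field.

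\section{Coercivity of the truncated virial}\label{S:coer}

The following inequality is the core of the proof. It involves neither the flow nor the
obstacle.

\begin{prop}\label{coer}
For every $\sigma_0\in(0,1)$ there is $\eps>0$, with $\eps<\min(1,\sqrt m)$, such that the
following holds for all $R\ge R_0$, with $\omega$ and $X$ as in \eqref{weight}. If
\[
f\in\cA,\qquad\sigma(f)\ge\sigma_0,\qquad\|f\|_{L^2(|x|\ge R)}\le\eps,
\]
then $\omega f\neq0$ and
\begin{equation}\label{eq:coer}
W_X(f)-\frac{P_X(f)^2}{\|\omega f\|_2^2}\ge m\sigma_0^2\,\delta(f).
\end{equation}
\end{prop}

\begin{proof}
Write $\sigma=\sigma(f)$ and $\delta=\delta(f)$. In this proof, constants may depend on
$\sigma_0$, but not on $\eps$, $R$ or $f$. Since $\eps^2<m$, the function $f$ does not
vanish identically on $\{|x|<R\}$, so $\omega f\ne0$. By \eqref{onA}, $f$ is bounded in
$H^1$, and therefore
\begin{equation}\label{L4tail}
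\int_{|x|\ge R}|f|^4\le\|f\|_{L^2(|x|\ge R)}\|f\|_6^3\le C\eps .
\end{equation}
We will show that the left-hand side of \eqref{eq:coer} is at least
$(3m\sigma^2-C\sqrt\eps)\,\delta$. The proposition then follows by taking $\eps$ small.

\step{1} The case $\delta\ge\sqrt\eps$.

By \eqref{L4tail}, $\sigma(\chi f)^2=\sigma^2+O(\eps)$. Together with \eqref{wbounds} and
\eqref{L4tail}, this gives, for any value of $\delta$,
\begin{align}
\label{Dchi}\cD(\chi f)&=\int\chi^2|\nabla f|^2-3m\sigma^2+O(\eps),\\
\notag W_X(f)&=\int\chi^2|\nabla f|^2-3m\sigma^3+O(\eps)
=\cD(\chi f)+3m\sigma^2\delta+O(\eps).
\end{align}
Next, use \eqref{wbounds} and then Lemma \ref{banica}, applied to $\chi f$ and
$\phi=|x|^2/2$:
\[
|P_X(f)|\le\Big|\im\int\overline{\chi f}\;x\cdot\nabla(\chi f)\Big|+C\eps\|\omega f\|_2
\le\big(\cD(\chi f)^{1/2}+C\eps\big)\|\omega f\|_2 .
\]
As $\cD(\chi f)\le C$, the left-hand side of \eqref{eq:coer} is at least
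$3m\sigma^2\delta-C\eps$. This proves the claim when $\delta\ge\sqrt\eps$.

\smallskip
In the remaining steps we assume $\delta<\sqrt\eps$, and we put $Y=x-X$.

\step{2} The exterior kinetic energy is small.

The field $Y$ vanishes for $|x|\le R$, and the matrix $\nabla Y$ is symmetric. By
\eqref{wbounds}, for small $\eps$,
\[
|\nabla Y|\le1-\chi^2+C\eps\le2,\qquad|\nabla^2Y|\le C\eps .
\]
By \eqref{Dchi}, \eqref{D>=0} and \eqref{onA},
\[
\int(1-\chi^2)|\nabla f|^2=\cD(f)-\cD(\chi f)+O(\eps)\le3m\delta^2+C\eps\le C\eps .
\]
Adding the bounds on the $L^2$ and $L^4$ norms of $f$ on $\{|x|\ge R\}$, we obtain
\begin{equation}\label{tail}
\int|\nabla Y|\,\big(|\nabla f|^2+|f|^2+|f|^4\big)\le C\eps .
\end{equation}

\step{3} We prove that $|W_Y(f)|\le C\sqrt\eps\,\delta$.

For $|s|\le\frac14$ we have $|s\nabla Y|\le\frac12$, so $x\mapsto x+sY(x)$ is a
diffeomorphism of $\R^3$. Let
\[
J_s=\det(\Id+s\nabla Y)\in\big[\tfrac18,\tfrac{27}8\big],\qquad
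A_s=(\Id+s\nabla Y)^{-1},\qquad b_s=\nabla\log J_s,
\]
and define $f_s\in H^1(\R^3)$ by
\[
f_s\big(x+sY(x)\big)=J_s(x)^{-1/2}f(x).
\]
Changing variables, we find $M[f_s]=m$ and
\begin{equation}\label{fs}
\|f_s\|_4^4=\int J_s^{-1}|f|^4,\qquad
\|\nabla f_s\|_2^2=\int\Big|A_s\Big(\nabla f-\frac12fb_s\Big)\Big|^2 .
\end{equation}
Thus $G(s)=\cD(f_s)$ is a smooth function of $s$, and $G\ge0$ by \eqref{D>=0}. For $k=1,2$
we have the pointwise bounds
\[
|\partial_s^kA_s|+|\partial_s^k(J_s^{-1})|\le C|\nabla Y|,\qquad
|b_s|+|\partial_s^kb_s|\le C|\nabla^2Y|\le C\eps .
\]
Hence, by \eqref{tail}, the first two derivatives in $s$ of both quantities in \eqref{fs}
are $O(\eps)$. Since $\|f_s\|_4^4\ge\frac8{27}\cdot4m\sigma_0^3$, it follows that
$|G''|\le C\eps$ on $[-\frac14,\frac14]$. Taylor's formula and \eqref{onA} now give
\[
0\le G(s)\le3m\delta^2+sG'(0)+C\eps s^2,\qquad|s|\le\tfrac14 .
\]
The values $s=\pm\delta/(4\sqrt\eps)$ are allowed, and they yield
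\begin{equation}\label{G'}
|G'(0)|\le C\sqrt\eps\,\delta .
\end{equation}

It remains to compute $G'(0)$. At $s=0$ we have $\partial_sJ_s=\dv Y$,
$\partial_sA_s=-\nabla Y$ and $\partial_sb_s=\nabla\dv Y$. So the two quantities in
\eqref{fs} have derivatives $-4N_Y(f)$ and $-2K_Y(f)$, respectively, and
$G'(0)=-2K_Y(f)+2N_Y(f)/\sigma$. In other words,
\[
W_Y(f)=-\frac12G'(0)+\frac\delta\sigma\,N_Y(f).
\]
By \eqref{tail}, $|N_Y(f)|\le C\eps$. With \eqref{G'}, this completes Step 3.

\step{4} Conclusion.

Since $X=x-Y$,
\[
W_X(f)=\|\nabla f\|_2^2-3m\sigma^3-W_Y(f)=\cD(f)+3m\sigma^2\delta-W_Y(f)
\ge(3m\sigma^2-C\sqrt\eps)\,\delta .
\]
Lemma \ref{banica} with $\phi=\omega^2/2$, together with \eqref{wbounds} and \eqref{onA},
gives
\[
\frac{P_X(f)^2}{\|\omega f\|_2^2}\le C\,\cD(f)\le C\delta^2\le C\sqrt\eps\,\delta .
\]
The claim follows from the last two inequalities.
\end{proof}

\section{Scattering}\label{S:scat}

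We first show that a bounded solution scatters as soon as its $L^4$ norm takes arbitrarily
small values. We then use Proposition \ref{coer} to exclude a positive lower bound on this
norm.

\subsection{A scattering criterion}\label{SS:crit}

\begin{prop}\label{criterion}
Let $u$ be a solution of \eqref{NLS} on $[0,\infty)$, bounded in $H^1_0(\Omega)$, such that
$\inf_{t\ge0}\|u(t)\|_4=0$. Then $u\in L^5([0,\infty)\times\Omega)$.
\end{prop}

We will compare the Dirichlet flow with the flow on $\R^3$, in the weak norm
\[
\|f\|_*=\|e^{\Delta}f\|_\infty\le C\|f\|_2 .
\]
If $(f_n)$ is bounded in $H^1(\R^3)$, then
\begin{equation}\label{lions}
\|f_n\|_*\to0\quad\Longrightarrow\quad\|f_n\|_p\to0\quad\text{for }2<p<6 .
\end{equation}
Indeed, Lions' lemma \cite[Lemma I.1]{Li} states that the conclusion holds whenever
$\sup_y\|f_n\|_{L^2(|x-y|<1)}\to0$. If this failed, a subsequence of translates of $f_n$
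would have a weak limit $f\neq0$, by Rellich's theorem. But $\|f_n\|_*\to0$ forces
$e^\Delta f=0$, which is impossible.

Let $B=\{|x|\le R_0\}$. The first lemma treats the obstacle as a source term supported
in~$B$.

\begin{lem}\label{duhamel}
Let $w\in C([0,T];H^1_0(\Omega))$ solve $i\partial_tw+\Delta_\Omega w=F$, with
$F\in C([0,T];L^1\cap L^2)$. Then, for $s\ge0$ and with $C$ independent of $T$,
\[
\big\|e^{is\Delta}w(T)-e^{i(s+T)\Delta}w(0)\big\|_*\le
C\langle s\rangle^{-1/2}\sup_{0\le t\le T}\big(\|F(t)\|_1+\|w(t)\|_{L^2(B)}\big).
\]
\end{lem}

\begin{proof}
The dispersive estimate on $\R^3$, applied to the heat kernel and its gradient, gives
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_*+\|e^{it\Delta}\nabla g\|_*\le C\langle t\rangle^{-3/2}\|g\|_1 .
\end{equation}
Let $\psi=\Psi_{R_0}$. On $\R^3$ we have
\[
(i\partial_t+\Delta)(\psi w)=\psi F+2\dv(w\nabla\psi)-w\Delta\psi .
\]
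Duhamel's formula, \eqref{disp} and the bound
$\int_0^T\langle s+T-t\rangle^{-3/2}dt\le C\langle s\rangle^{-1/2}$ give the estimate with
$\psi w$ in place of $w$ on the left. The contributions of $(1-\psi)w(T)$ and
$(1-\psi)w(0)$, which are supported in $B$, are bounded directly by \eqref{disp}.
\end{proof}

The second lemma controls this source term for linear solutions.

\begin{lem}\label{compare}
For $f\in H^1_0(\Omega)$ and $t\in\R$, we have
$\|e^{it\Delta_\Omega}f\|_{L^2(B)}\le C\|e^{it\Delta}f\|_4$.
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$, $v(t)=e^{it\Delta_\Omega}\varphi$ and
$k=\|\nabla\varphi\|_2^2=\|\nabla v(t)\|_2^2$. We use the weight \eqref{weight} with
$\eps=1$. By \eqref{flux} and \eqref{wbounds},
$\|\omega v(t)\|_2\le\|x\varphi\|_2+C\sqrt k\,|t|$, uniformly in $R$. So $xv(t)\in L^2$,
and we may let $R\to\infty$ in Lemma \ref{virial}. We find that $V(t)=\|xv(t)\|_2^2$ and
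$P(t)=\im\int\bar v\,x\cdot\nabla v$ satisfy $V'=4P$, and that $g(t)=P(t)-2kt$ is
nondecreasing. Therefore, for $t$ of either sign,
\[
\|(x+2it\nabla)v(t)\|_2^2=V(t)-4tP(t)+4kt^2
=V(0)+4\int_0^t\big(g(s)-g(t)\big)\,ds\le V(0).
\]
Since $x+2it\nabla=e^{it\Delta}xe^{-it\Delta}$ on $\R^3$, this inequality and the
conservation of mass give
$\|\langle x\rangle e^{-it\Delta}v(t)\|_2\le\|\langle x\rangle\varphi\|_2$. Both groups
are unitary, so
\[
\big|(e^{it\Delta_\Omega}f,\varphi)_{L^2}\big|=\big|(f,v(-t))_{L^2}\big|
=\big|(e^{it\Delta}f,e^{it\Delta}v(-t))_{L^2}\big|
\le\|\langle x\rangle^{-1}e^{it\Delta}f\|_2\,\|\langle x\rangle\varphi\|_2 .
\]
We conclude by taking the supremum over $\varphi$ supported in $B$ with
$\|\varphi\|_2\le1$, and using $\langle x\rangle^{-1}\in L^4(\R^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Choose $t_n\ge0$ such that $f_n=u(t_n)$ tends to $0$ in $L^4$.

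\step{1} The flow on $\R^3$. We claim that
\begin{equation}\label{free}
\sup_{s\ge0}\|e^{is\Delta}f_n\|_*\longrightarrow0 .
\end{equation}
Since $|u|^2u$ is bounded in $L^1$, Lemma \ref{duhamel} with $w=u$ and $T=t_n$ gives
\[
\|e^{is\Delta}f_n\|_*\le\|e^{i(s+t_n)\Delta}u(0)\|_*+C\langle s\rangle^{-1/2}.
\]
By \eqref{disp} and the density of $L^1\cap L^2$ in $L^2$, the right-hand side tends to $0$
as $s\to\infty$, uniformly in $n$. On a bounded interval $0\le s\le S$, the convolution
kernel of $e^{(1+is)\Delta}$ is bounded in $L^{4/3}$, so
$\|e^{is\Delta}f_n\|_*\le C_S\|f_n\|_4\to0$. This proves \eqref{free}.

\step{2} The flow on $\Omega$.

Let $v_n(s)=e^{is\Delta_\Omega}f_n$. By \eqref{free} and \eqref{lions},
$\sup_{s\ge0}\|e^{is\Delta}f_n\|_4\to0$. Apply Lemma \ref{duhamel} with $w=v_n$, $F=0$ and
$s=0$, and then Lemma \ref{compare}:
\[
\sup_{T\ge0}\|v_n(T)\|_*\le\sup_{T\ge0}\|e^{iT\Delta}f_n\|_*
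+C\sup_{t\ge0}\|e^{it\Delta}f_n\|_4\longrightarrow0 .
\]
Using \eqref{lions} again, $v_n\to0$ in $L^\infty([0,\infty);L^5)$. On the other hand,
\eqref{strichartz} with $(q,r)=(\frac92,\frac{54}{19})$ and the Sobolev embedding show that
$v_n$ is bounded in $L^{9/2}(\R;L^5)$. Hence $v_n\to0$ in $L^5([0,\infty)\times\Omega)$,
and Lemma \ref{small} applies with $t_0=t_n$ for large $n$.
\end{proof}

\subsection{Control of the variance}\label{SS:var}
In this subsection, $u$ is a solution of \eqref{NLS} with $u(t)\in\cA$ for all $t\ge0$. We
write
\[
\delta(t)=\delta(u(t))\in(0,1),\qquad\Lambda(t)=\int_0^t\delta(s)\,ds .
\]
The next lemma says that the mass moves with speed $O(\delta)$.

\begin{lem}\label{speed}
Let $h\ge0$ be bounded and Lipschitz, with $h^2$ smooth. Then, for $0\le t_1\le t_2$,
\[
\big|\|hu(t_2)\|_2-\|hu(t_1)\|_2\big|\le
2\sqrt{3m}\,\|\nabla h\|_\infty\int_{t_1}^{t_2}\delta(t)\,dt .
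\]
In particular, for all $R>0$ and $t\ge0$,
\begin{equation}\label{ext}
\|u(t)\|_{L^2(|x|\ge R)}\le\|u_0\|_{L^2(|x|\ge R/2)}+\frac{C\Lambda(t)}R .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{flux}, Lemma \ref{banica} with $\phi=h^2$, and \eqref{onA},
\[
\Big|\frac d{dt}\|hu\|_2^2\Big|\le4\sqrt{3m}\,\delta(t)\,\|\nabla h\|_\infty\|hu\|_2 .
\]
Integrate the resulting bound on the derivative of $(\eta+\|hu\|_2^2)^{1/2}$ and let
$\eta\to0$. The choice $h=\Psi_R$ gives \eqref{ext}.
\end{proof}

\begin{prop}\label{integrable}
If $\sigma(u(t))\ge\sigma_0>0$ for all $t\ge0$, then $\int_0^\infty\delta(t)\,dt<\infty$.
\end{prop}

\begin{proof}
Let $\eps$ be given by Proposition \ref{coer}. For $R\ge R_0$, take $\omega$ and $X$ as in
\eqref{weight}, and set
\[
z_R(t)=\|\omega u(t)\|_2 .
\]
The function $\omega/R$ is bounded by $e^{1/\eps}$ and tends to $0$ pointwise as
$R\to\infty$. By dominated convergence,
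\begin{equation}\label{o(R)}
z_R(0)=o(R),\qquad R\to\infty .
\end{equation}

\step{1} We show that there is $C_1$, independent of $R$ and $T$, such that
\begin{equation}\label{boot}
\sup_{0\le t\le T}\|u(t)\|_{L^2(|x|\ge R)}\le\eps\quad\Longrightarrow\quad
\Lambda(T)\le C_1z_R(0).
\end{equation}
Write $z=z_R$. On $[0,T]$, Proposition \ref{coer} applies to $u(t)$. In particular $z>0$,
and by \eqref{flux}, $z$ is $C^1$ with $z'=2P_X(u)/z$. By Lemma \ref{speed} and
\eqref{wbounds}, there is $C_0$, independent of $R$ and $T$, such that
\[
|z'|\le C_0\delta\le C_0,\qquad z\le z(0)+C_0\Lambda .
\]
By \eqref{mono}, $P_X(u)$ is a continuous function of bounded variation whose derivative is
at least $2W_X(u)$. Hence, in the sense of measures,
\[
z''\ge\frac4z\Big(W_X(u)-\frac{P_X(u)^2}{z^2}\Big)\ge\frac{4m\sigma_0^2\,\delta}z
\ge\frac{4m\sigma_0^2\,\Lambda'}{z(0)+C_0\Lambda},
\]
where the second inequality is \eqref{eq:coer}. Integrating over $[0,T]$, we get
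\[
2C_0\ge z'(T)-z'(0)\ge
\frac{4m\sigma_0^2}{C_0}\log\Big(1+\frac{C_0\Lambda(T)}{z(0)}\Big),
\]
which proves \eqref{boot}.

\step{2} Choice of $R$.

Let $C$ be the constant in \eqref{ext}. By \eqref{o(R)}, we can fix $R$ so large that
\[
\|u_0\|_{L^2(|x|\ge R/2)}+\frac{CC_1z_R(0)}R<\eps .
\]
Then $\|u_0\|_{L^2(|x|\ge R)}<\eps$. If $\|u(t)\|_{L^2(|x|\ge R)}$ reached the value $\eps$
at a first time $T$, then \eqref{boot} and \eqref{ext} would give
$\|u(T)\|_{L^2(|x|\ge R)}<\eps$, a contradiction. So the hypothesis of \eqref{boot} holds
for every $T$, and $\Lambda$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{SS:end}
We may assume $u_0\ne0$. The function $\lambda u(\lambda^2t,\lambda x)$ solves the equation
outside the strictly convex obstacle $\lambda^{-1}\Theta$, and the hypotheses and the
conclusion are invariant under this change. Choosing $\lambda=M[u_0]/m$, we reduce to
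\[
M[u]=m,\qquad E[u]\le m/2,\qquad\|\nabla u_0\|_2^2<3m .
\]
By \eqref{D>=0}, $\sigma(u_0)<1$. If $\sigma(u(t))=1$ at some time, then \eqref{cubic}
gives $\cD(u(t))\le0$, contrary to \eqref{D>0}. Thus $u(t)\in\cA$ on the whole interval of
existence. By \eqref{onA}, $u$ is bounded in $H^1_0(\Omega)$, and so it is global.

Suppose that $u\notin L^5([0,\infty)\times\Omega)$. By Proposition \ref{criterion},
$\inf_{t\ge0}\sigma(u(t))>0$. By Proposition \ref{integrable},
$\int_0^\infty\delta(t)\,dt<\infty$. This has two consequences: there are times $t_n\ge0$
with $\delta(t_n)\to0$, and, by \eqref{ext},
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\|u(t)\|_{L^2(|x|\ge R)}=0 .
\]
By Rellich's theorem, a subsequence of $u(t_n)$ converges to some $f\in H^1_0(\Omega)$,
weakly in $H^1$ and strongly in $L^2$, hence also strongly in $L^4$. Therefore $M[f]=m$
and, by \eqref{onA},
\[
\cD(f)\le\liminf_{n\to\infty}\cD(u(t_n))=0 .
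\]
This contradicts \eqref{D>0}. So $u\in L^5([0,\infty)\times\Omega)$, and $u$ scatters for
positive times by Theorem \ref{cauchy}. The same argument applied to $\bar u(-t)$ treats
negative times. \qed

\begin{rem}
The presence of an obstacle is needed only for \eqref{D>0}. On $\R^3$, if $M[u]=m$ and
$E[u]<m/2$, the computation leading to \eqref{cubic} gives $3m\delta^2\ge m-2E[u]>0$ as
long as $\sigma\le1$. This bound keeps $u(t)$ in $\cA$ and is incompatible with the
integrability of $\delta$, so the argument also proves the scattering theorem of
\cite{DHR}. Below the threshold, \cite{KVZ} gives in addition a bound on the $L^5$ norm
that depends only on the mass and the energy. We do not claim such a bound.
\end{rem}

\end{document}
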